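\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Persuading a Population while Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender who privately learns the quality of a product over time commits to a disclosure policy. She faces forward-looking receivers who differ in their adoption thresholds and choose when to adopt. We summarize her learning process by one distribution on $[0,1]$ and show that the outcome of every dynamic mechanism is a mean-preserving contraction of it. When this distribution is atomless, we characterize the learning processes for which the converse holds, so that the dynamic problem is equivalent to static persuasion. They include Brownian signals and all other conditionally i.i.d.\ continuous-time signals without good-news jumps. For such signals, every feasible outcome is implemented by an explicit public policy that announces a random selection of the record highs of the sender's belief. This solves the sender's problem for every distribution of thresholds and determines exactly when full transparency is optimal. In discrete time, the solution holds up to an error proportional to the strength of a single signal.
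\end{abstract}

\section{Introduction}

A party that wants to influence a decision is often still collecting the evidence on which the decision depends. She can disclose only what she has learned so far, and her audience knows that she will learn more.

Consider a health authority that monitors the effectiveness of a new vaccine and wants people to take it early. People differ in how much assurance they need, and each of them can postpone the decision. Disclosure then has two opposite effects. Good news is the only way to win over the skeptics. But the prospect of further news gives those who are already convinced a reason to wait.

What should the authority announce, and when? Should it publish everything it learns? Could it do better by sending different messages to different people? The same questions face a firm that is testing a product while courting customers with different valuations, or a government that is evaluating a technology in which it wants firms to invest.

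\citet{ABSS} introduced a model of persuasion by a sender who learns privately. All their receivers have the same threshold, so the second effect is absent: the sender falls silent once she has obtained adoption. Even so, the state variable of her problem is a measure, and the optimal policy is hard to determine. We study this model with an arbitrary population of long-lived receivers. The sender must now keep informing some receivers while controlling the option value that this creates for all the others. We show that, for a class of learning processes that we characterize, this problem has a complete solution.

\paragraph{Our contribution}
The relevant summary of a learning process is its \emph{index distribution} $G$. Suppose that the sender is fully transparent, and stop the clock at a random date whose distribution is given by the discount factor. Then $G$ is the distribution of the highest threshold that has adopted by that date. For every learning process, the outcome of every mechanism is a mean-preserving contraction of $G$. Hence static persuasion with prior $G$ gives an upper bound on the sender's payoff. The bound ignores the fact that receivers observe when messages arrive and can adopt between messages.

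Our main result, Theorem~\ref{th:main}, determines when the bound is attained. Suppose $G$ is atomless. The dynamic and static values coincide for every population if and only if the process is \emph{timing neutral}. This means that, under transparency, the path that led to a given receiver's adoption says nothing about the state beyond the fact that he adopted. In that case every mean-preserving contraction of $G$ is implemented by a public \emph{milestone policy}, which we give by a formula. The sender secretly draws a set of milestones and announces only that she has reached one. Personalized messages and binding contracts without transfers add nothing. Timing neutrality holds for Brownian signals, for Brownian signals combined with bad-news jumps, and for time-homogeneous belief diffusions with natural boundaries. In these cases the milestones are record levels of the sender's belief.

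Theorem~\ref{th:transp} applies the equivalence to transparency for these processes. Full transparency is optimal if and only if the distribution function of thresholds is convex on the support of $G$. If thresholds have a single-peaked density, the sender is transparent until her belief reaches a level given by one equation, and is silent afterwards. For other populations she may strictly gain by keeping her milestones secret. Theorem~\ref{th:discrete} shows that the solution remains valid, with an explicit error, for conditionally i.i.d.\ signals in discrete time.

We assume that all receivers are present from the start and share the sender's discount factor. We do not solve the problem for unequal discount factors. Outside the timing-neutral class we obtain only the upper bound and Theorem~\ref{th:discrete}.

\subsection{Related Literature}

The paper belongs to the literature on dynamic versions of Bayesian persuasion \citep{AM95,KG11}. The closest work is \citet{ABSS}. For a common threshold, they prove that interval policies are optimal under Blackwell-order preserving martingales, and that an impatient sender whose belief is a random walk is transparent until adoption. \citet{E17} and \citet{RSV17} study a sender who observes a Markov chain and faces myopic receivers.

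A second branch has a receiver who solves a stopping problem \citep{ES20,OSZ20,KSZ26}. The general duality method of \citet{KSZ26} concerns a receiver with known preferences and a sender who can generate any amount of information at any time. \citet{A15} and \citet{SSS24} allow a privately informed receiver, with a sender who is not limited by the speed of her learning. In \citet{BC07} and \citet{HO19} information arrives gradually but publicly. \citet{UW26} give conditions under which garbling a Brownian signal does not help a sender who has a convex cost of delay and faces one receiver. \citet{KS24} and \citet{CEIY24} design disclosure to agents who can wait, when information is generated by adoption itself.

The static problem to which we reduce is well understood \citep{GK16,DM19}. \citet{KMZL17} show that, for a privately informed receiver with a binary action, public experiments are equivalent to persuasion mechanisms, and that the attainable interim utilities are the convex functions between the no-information and full-information utilities. Theorem~\ref{th:main} is a dynamic counterpart of their result, and our upper bound follows their argument. We also use the bi-pooling structure of static solutions \citep{KMS21,ABSY23} and the censorship theorem of \citet{KMZ22}. For completeness we include short proofs of the versions we need.

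Finally, two ingredients of the construction have precedents. The index distribution is the law of the running maximum of a Gittins index, an object that goes back to \citet{W80} and \citet{W92}; see also \citet{BEK04}. And the highest milestone reached is a random lower bound on this maximum. Static signals that reveal a random lower bound are used by \citet{ABS25} to prove Blackwell's theorem constructively. What is new here is that such a signal can be delivered in real time to receivers who choose when to act, and the characterization of the processes for which this is possible.

\section{Model and Preliminaries}\label{sec:model}

The sender (she) learns about a state $\omega\in\{0,1\}$. Time starts at $0$, has no end, and is either continuous or discrete. Her information is a filtration $\FF=(\cF_t)$ with $\cF_0$ trivial, and her belief is the martingale $X_t=\Ex[\omega\mid\cF_t]$, with $X_0=\pi\in(0,1)$. We do not assume that it is Markovian. All filtrations are complete. In continuous time, filtrations and belief paths are right-continuous.

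There is a unit mass of receivers. Each has a \emph{type}, or threshold, $k\in[0,1]$, and $F$ is the distribution function of types. Adoption is irreversible. If type $k$ adopts at time $t$, he gets $\delta^t(\omega-k)$ and the sender gets $\delta^t$, where $\delta\in(0,1)$. Never adopting corresponds to $t=\infty$, with $\delta^\infty=0$. With discrete time and a single type, this is the discounted model of \citet{ABSS} in its interpretation with one long-lived receiver.

\subsection{Persuasion as a family of stopping problems}

The sender has a randomization device $\xi$ that is independent of $(\omega,\cF_\infty)$. A \emph{stopping rule} is a stopping time of the filtration generated by $\FF$ and $\xi$. Conditional on $\xi$, it is an $\FF$-stopping time. For a stopping rule $\tau$ and any real $k$, let
\[
J(\tau,k)=\Ex[\delta^\tau(\omega-k)].
\]
The sender commits to a \emph{policy}. This is a subfiltration $\II=(\mathcal I_t)$ of the filtration generated by $\FF$ and $\xi$, and it describes the public information. The value of type $k$ is
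\[
U_\II(k)=\sup\{J(\tau,k):\tau\text{ is an }\II\text{-stopping time}\},
\]
which is convex in $k$. We write $U^*=U_\FF$ for the value under full transparency. By conditioning on $\xi$, we see that $U^*(k)$ is also the supremum over all stopping rules.

\begin{lemma}\label{lem:exchange}
\begin{itemize}
\item[(a)] For stopping rules $\tau,\rho$ and real numbers $j\le k$,
\begin{equation}\label{eq:exchange}
J(\tau\vee\rho,k)+J(\tau\wedge\rho,j)=J(\tau,k)+J(\rho,j)+(k-j)\,\Ex(\delta^\tau-\delta^\rho)^+ .
\end{equation}
Consequently, if $J(\rho,j)\ge U^*(j)-\eta$, then for every stopping rule $\tau$,
\begin{equation}\label{eq:clip}
\begin{aligned}
J(\tau,k)&\le J(\tau\vee\rho,k)+\eta &&\text{for all } k\ge j,\\
J(\tau,k)&\le J(\tau\wedge\rho,k)+\eta &&\text{for all } k\le j.
\end{aligned}
\end{equation}
\item[(b)] Under any policy $\II$, each type $k$ has an earliest optimal adoption time $\tau_k$. It is a.s.\ nondecreasing in $k$, and $\Ex\delta^{\tau_k}=-U_\II'(k-)$. If $U_\II$ is differentiable at $k$, then $\tau_k$ is a.s.\ the only optimal time.
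\end{itemize}
\end{lemma}

The proofs of all lemmas in this section are in Appendix~\ref{ap:model}. As usual, receivers break ties in the sender's favor. Her payoff from a policy is therefore $\int\Ex\delta^{\tau_k}\,dF(k)$, and $V(F)$ denotes its supremum over policies.

We also compare policies with a larger class of instruments. A \emph{mechanism} is a family of stopping rules $(\tau_k)_{k\in[0,1]}$ such that
\[
J(\tau_k,k)\ge\max\{J(\tau_{k'},k),\ \pi-k,\ 0\}\qquad\text{for all }k,k'\in[0,1].
\]
The constraints say only that a type does not gain by imitating another type, by adopting at once, or by never adopting. They hold when receivers report their types and get personalized messages. They hold even when receivers can bind themselves to adopt when told to.

\subsection{Static Formulation}

For a distribution $H$ on $[0,1]$, let $U_H(k)=\int(y-k)^+\,dH(y)$, so that $-U_H'(k-)=H([k,1])$. The map $H\mapsto U_H$ is a bijection from the distributions with mean $\pi$ onto the convex functions that equal $\pi-k$ for $k\le0$ and vanish for $k\ge1$. For two such distributions, $H$ is a mean-preserving contraction of $G$, written $H\preceq_B G$, if and only if $U_H\le U_G$.

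The \emph{index distribution} of the learning process is the distribution $G$ with $U_G=U^*$. A policy $\II$ \emph{implements} $H$ if $U_\II=U_H$. The static persuasion problem with prior $G$ is
\begin{equation}\label{eq:static}
\overline V(F)=\max_{H\preceq_B G}\int F(y)\,dH(y).
\end{equation}
The maximum exists because the feasible set is weakly compact and $F$ is upper semicontinuous.

\begin{lemma}\label{lem:upper}
Every policy implements some $H\preceq_B G$, and then gives the sender $\int F\,dH$. No mechanism gives her more than $\overline V(F)$.
\end{lemma}

\begin{example}
The bound need not be attained. Let time be discrete, let the sender learn $\omega$ at time $1$, and let all receivers have threshold $l\in(\pi,1)$. Nobody adopts at time $0$, so $V(F)=\delta\pi/l$. Here $U^*(k)=\max\{\pi-k,\delta\pi(1-k),0\}$. Thus $G$ has mass $\delta\pi$ at $1$ and the remaining mass at $k_0=\pi(1-\delta)/(1-\delta\pi)$. Pooling the upper atom with part of the lower one gives $\delta\pi(1-k_0)/(l-k_0)>\delta\pi/l$. In dynamic terms, this pools adoption at time $0$ with adoption at time $1$. A receiver who knows the date cannot be made to do so.
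\end{example}

\subsection{Timing-Neutral Learning}\label{sec:neutral}

From here until the end of Section~\ref{sec:main}, we assume that $G$ is atomless. Equivalently, $U^*$ is differentiable. We write
\[
Q(j)=G((j,1]),\qquad \ell_j(k)=U^*(j)-Q(j)(k-j),\qquad b(j)=j+\frac{U^*(j)}{Q(j)},
\]
where $b(j)$ is defined when $Q(j)>0$. Thus $\ell_j$ is the tangent to $U^*$ at $j$, and $b(j)$ is the zero of $\ell_j$. Since $b(j)$ is also the mean of $G$ above $j$, it is nondecreasing in $j$.

Let $\rho_j$ be the time at which type $j$ adopts under full transparency. By Lemma~\ref{lem:exchange}, it is a.s.\ unique and
\[
\Ex\delta^{\rho_j}=Q(j),\qquad J(\rho_j,k)=\ell_j(k).
\]
The first identity gives the interpretation of $G$ in the introduction. We take $\rho_j=0$ for $j\le 0$ and use the version $\rho_j=\sup\{\rho_i: i<j,\ i\text{ rational}\}$, which is nondecreasing and left-continuous in $j$ for every realization. Let
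\[
\cK_j=\sigma(\rho_i:i\le j)\subseteq\cF_{\rho_j}.
\]
This is the information of an observer who watches the adoption curve under transparency until it reaches type $j$.

\begin{definition}
The learning process is \emph{timing neutral} if, for every $j$, $\Ex[\omega\mid\cK_j]$ is a.s.\ constant on the event $\{\rho_j<\infty\}$.
\end{definition}

The constant must be $b(j)$, because $J(\rho_j,b(j))=0$. The definition restricts only beliefs. The next lemma shows that it also determines expected discounted waiting times.

\begin{lemma}\label{lem:product}
Suppose the process is timing neutral. Let $i\le j$ and $Q(i)>0$, and put $D_i=\delta^{\rho_i}/Q(i)$. Then for every $k$,
\begin{equation}\label{eq:product}
\Ex[\delta^{\rho_j}(\omega-k)\mid\cK_i]=D_i\,\ell_j(k).
\end{equation}
\end{lemma}

\subsection{Examples of timing-neutral processes}\label{sec:examples}

\begin{definition}
A continuous-time belief martingale $X$ is \emph{steady} if it has no upward jumps, never equals $1$, and $\delta^t\psi(X_t)$ is a local martingale for some function $\psi:[0,1)\to[0,\infty)$ with the following properties: $\psi$ is continuous, strictly convex and differentiable on $(0,1)$, $\psi(0)=0$, and $\psi(1-)=\infty$.
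\end{definition}

For such a $\psi$, put $c(x)=x-\psi(x)/\psi'(x)$. The next lemma is a standard real-options computation; compare \citet{MS86}.

\begin{lemma}\label{lem:steady}
Let $X$ be steady. Then $c$ is an increasing homeomorphism of $[\pi,1)$ onto $[c(\pi),1)$. The distribution $G$ is atomless, has support $[c(\pi),1]$, and satisfies
\begin{equation}\label{eq:G}
Q(c(x))=\frac{\psi(\pi)}{\psi(x)},\qquad b(c(x))=x\qquad\text{for }x\in[\pi,1).
\end{equation}
Moreover, $\rho_{c(x)}$ is the first time at which $X$ reaches $x$, and the process is timing neutral.
\end{lemma}

\paragraph{Conditionally i.i.d.\ signals}
Let $S_t$ be the log-likelihood ratio of the sender's signals, of state $1$ against state $0$. Let $\Pro_0$ and $\Ex_0$ denote probability and expectation given $\omega=0$. Suppose that under $\Pro_0$, $S$ is a nonzero L\'evy process without upward jumps and $\Ex_0e^{S_t}=1$. We allow a jump to $-\infty$, which is conclusive bad news. The function $\gamma\mapsto\Ex_0e^{\gamma S_1}$ is finite, convex and unbounded on $[1,\infty)$. Hence there is a unique $\gamma>1$ with
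\begin{equation}\label{eq:gamma}
\delta\,\Ex_0e^{\gamma S_1}=1 .
\end{equation}
Put
\begin{equation}\label{eq:psi}
\psi(x)=x^\gamma(1-x)^{1-\gamma},\qquad\text{so that}\qquad c(x)=\frac{(\gamma-1)x}{\gamma-x}.
\end{equation}
The density of $\Pro$ with respect to $\Pro_0$ on $\cF_t$ is $(1-\pi)/(1-X_t)$. Its product with $\delta^t\psi(X_t)$ is a constant multiple of the $\Pro_0$-martingale $\delta^te^{\gamma S_t}$. So $\delta^t\psi(X_t)$ is a martingale, and $X$ is steady. For the Brownian signal $\mu\omega t+W_t$, equation \eqref{eq:gamma} reads $\mu^2\gamma(\gamma-1)=2\log(1/\delta)$.

\paragraph{Diffusions}
Let $dX_t=\sigma(X_t)\,dW_t$, where $\sigma$ is Lipschitz, positive on $(0,1)$ and zero at both endpoints. Both endpoints are natural boundaries. Hence the increasing fundamental solution of $\sigma^2\psi''=2\log(1/\delta)\psi$ satisfies $\psi(0+)=0$ and $\psi(1-)=\infty$ \citep[Chapter II]{BS02}, and $X$ is steady.

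\subsection{Classes of policies}

\subsubsection{Transparent policies}\label{sec:transparent}

\emph{Full transparency} is the policy $\FF$, and it implements $G$. For $j$ with $Q(j)>0$, let $G^j$ be the \emph{upper censorship} of $G$ at $j$. It agrees with $G$ on $[0,j]$ and puts the remaining mass $Q(j)$ at $b(j)$.

For a steady martingale, \emph{transparency up to} $x\in[\pi,1)$ is the policy $(\cF_{t\wedge\rho_j})$, where $j=c(x)$. The sender reveals everything until her belief reaches $x$, and nothing afterwards. This implements $G^j$. Indeed, types $k\le j$ can still use $\rho_k$. By \eqref{eq:clip}, types $k>j$ lose nothing by waiting until $\rho_j$, after which the public belief stays at $x$. Their value is therefore $\ell_j(k)^+$.

\subsubsection{Milestone policies}

\begin{definition}
Let $\cB\subseteq[0,1]$ be a random closed set that contains $0$ and $1$ and is a function of $\xi$. The \emph{milestone policy} based on $\cB$ is the filtration generated by
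\[
Z_t=\max\{j\in\cB:\rho_j\le t\}.
\]
\end{definition}

The set $\cB$ is not disclosed. Announcing milestone $j$ tells the public that type $j$ would have adopted by now had he seen all the evidence. For a steady martingale, it tells them that the sender's belief has reached $b(j)$.

We associate a milestone policy with every $H\preceq_B G$. Write $U=U_H$ and
\[
C=\{j\in[0,1]:U(j)=U^*(j)\}.
\]
This set is closed and contains $0$ and $1$. We call the components of $[0,1]\setminus C$ \emph{gaps}. For $j$ in a gap, the line $\ell_j$ lies above $U$ at $j$. Let $\kappa(j)$ be the point to the right of $j$ at which $\ell_j$ meets $U$, and define
\begin{equation}\label{eq:hazard}
q(j)=H((\kappa(j),1]),\qquad \Lambda(dj)=\frac{-dq(j)}{Q(j)-q(j)} .
\end{equation}
The \emph{milestone policy of $H$} uses the set $\cB$ that consists of
\begin{itemize}
\item all points of $C$, which we call the \emph{sure} milestones;
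\item each atom $j$ of $\Lambda$, independently with probability $\Lambda(\{j\})$;
\item the points of an independent Poisson process whose intensity is the atomless part of $\Lambda$.
\end{itemize}
For $i$ in a gap, let $N(i)$ be the smallest point of $\cB$ strictly above $i$.

\subsubsection{Properties of milestone policies}

The first lemma shows that the construction is well defined. It also identifies $\kappa(i)$ as the type who is indifferent between adopting at milestone $i$ and adopting at the next one.

\begin{lemma}\label{lem:hazard}
On each gap $(j_1,j_2)$, the function $\kappa$ is well defined, continuous and nondecreasing, with $j<\kappa(j)<j_2$ and $q(j)<Q(j)$. The measure $\Lambda$ is finite on compact subsets of the gap, and its atoms have mass less than $1$. For every $i$ in the gap and every $k$,
\begin{equation}\label{eq:next}
\Ex\,\ell_{N(i)}(k)=\ell_i(k)-\big(Q(i)-q(i)\big)\big(\kappa(i)-k\big).
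\end{equation}
\end{lemma}

In particular, compact subsets of a gap a.s.\ contain finitely many milestones, and $\cB$ is closed. The second lemma translates the bi-pooling theorem of \citet{KMS21} and \citet{ABSY23}.

\begin{lemma}\label{lem:extreme}
Problem \eqref{eq:static} has a solution $H$ for which $\Lambda$ is concentrated on at most one point in each gap.
\end{lemma}

\section{The Optimality of Milestone Policies}\label{sec:main}

Our main result says that timing neutrality is exactly the condition under which the dynamic problem is a static one.

\begin{theorem}\label{th:main}
Suppose that the index distribution $G$ is atomless. The following are equivalent.
\begin{itemize}
\item[(i)] The learning process is timing neutral.
\item[(ii)] Every $H\preceq_B G$ is implemented by its milestone policy.
\item[(iii)] $V(F)=\overline V(F)$ for every distribution of types $F$.
\end{itemize}
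\end{theorem}

Together with Lemmas~\ref{lem:upper}, \ref{lem:steady} and \ref{lem:extreme}, the theorem solves the sender's problem.

\begin{corollary}\label{cor:opt}
Suppose that $G$ is atomless and the process is timing neutral, as is the case for every steady martingale. For every $F$, the milestone policy of any solution of \eqref{eq:static} is optimal among all policies and all mechanisms. Some optimal milestone policy has at most one random milestone between consecutive sure ones.
\end{corollary}

Thus a sender with a steady belief never needs to report a setback, or a recovery to a level that she has reached before. Part (ii) also covers other objectives. For every type $k$ that is not an atom of $H$, the distribution $H$ determines both $\Ex\delta^{\tau_k}$ and $\Ex[\delta^{\tau_k}\omega]=U_H(k)+k\Ex\delta^{\tau_k}$. So, for atomless $F$, the reduction applies equally to a sender who cares about the state or about the receivers' welfare.

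\begin{example}\label{ex:two}
Take Brownian signals with $\gamma=2$ and $\pi=1/4$. Then $c(x)=x/(2-x)$ and $Q(c(x))=(1-x)/(12x^2)$. A share $2/7$ of the receivers have threshold $1/2$, and the rest have threshold $3/4$. For $H\preceq_B G$, let $q_1=H([1/2,1])$ and $q_2=H([3/4,1])$. The sender's payoff is
\[
\frac27q_1+\frac57q_2=\frac{20}7\Big(\frac{q_1}{10}+\frac{q_2}4\Big)\le\frac{20}7\,U_H\Big(\frac25\Big)\le\frac{20}7\,U^*\Big(\frac25\Big)=\frac3{56}\approx0.054 .
\]
The bound is attained by the distribution that agrees with $G$ on $[0,2/5]$ and has atoms $5/64$ at $1/2$ and $2/64$ at $3/4$.

Under the corresponding milestone policy, the sender announces her record beliefs until they reach $4/7$. She tosses a hidden coin that shows heads with probability $27/32$. If it shows heads, she makes one more announcement when her belief reaches $3/4$. At belief $4/7$ the first group is indifferent between adopting and waiting, and it adopts. Had it seen heads, it would have waited.

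By comparison, full transparency yields $89/3024\approx0.029$. The best policy of the form ``transparency up to $x$'' has $x=1/2$ and yields $1/21\approx0.048$.
\end{example}

\subsection{Proof of Theorem~\ref{th:main}}

If receivers could adopt only at announcements, \eqref{eq:next} would show that each type adopts at the first milestone $i$ with $\kappa(i)$ at or above his threshold. The difficulty is that silence is informative too, so a receiver might wait for a while and then adopt without news. The following lemma rules this out. Its proof shows that such a plan is no better than a lottery between adopting at once and waiting for the next announcement.

\begin{lemma}\label{lem:spell}
Suppose the process is timing neutral, and consider the milestone policy of $H\preceq_B G$. Let $i$ lie in a gap and let $k\le\kappa(i)$. Let $\vartheta\ge\rho_i$ be a $\cK_i$-measurable time. Let $N$ be distributed as $N(i)$ and be independent of $(\omega,\cF_\infty)$. Then
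\[
J(\vartheta\wedge\rho_N,k)\le J(\rho_i,k).
\]
\end{lemma}

\begin{proof}
Let $z=\delta^\vartheta/\delta^{\rho_i}$, with $z=0$ when $\rho_i=\infty$. Then $z\in[0,1]$ is $\cK_i$-measurable. For $j\ge i$,
\[
\delta^{\vartheta\wedge\rho_j}=\max\{z\delta^{\rho_i},\delta^{\rho_j}\}=z\delta^{\rho_i}+(1-z)\delta^{\rho_j}-Y_j,
\]
where $Y_j=\min\{(1-z)\delta^{\rho_j},\,z(\delta^{\rho_i}-\delta^{\rho_j})\}$. The variable $Y_j$ is nonnegative and $\cK_j$-measurable, and it vanishes when $\rho_j=\infty$.

Since $\ell_i(\kappa(i))=U_H(\kappa(i))\ge0$, we have $k\le\kappa(i)\le b(i)$. On $\{\rho_j<\infty\}$ we have $\Ex[\omega\mid\cK_j]=b(j)\ge b(i)\ge k$. Hence $\Ex[Y_j(\omega-k)]\ge0$. Averaging over $j=N$ gives
\begin{equation}\label{eq:spell}
J(\vartheta\wedge\rho_N,k)-J(\rho_i,k)\le\Ex\big[(1-z)(\delta^{\rho_N}-\delta^{\rho_i})(\omega-k)\big].
\end{equation}
By \eqref{eq:product}, the right-hand side equals $\Ex[(1-z)D_i]\,\big(\Ex\,\ell_N(k)-\ell_i(k)\big)$. By \eqref{eq:next}, this is at most $0$.
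\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
\emph{(i) implies (ii).} Fix $H\preceq_B G$, write $U=U_H$, and let $\II$ be the milestone policy of $H$. If $k\in C$, then $\rho_k$ is the first time at which $Z_t\ge k$. It is an $\II$-stopping time, so $U_\II(k)=U^*(k)=U(k)$.

Now let $k$ lie in a gap $(j_1,j_2)$. A supporting line of $U$ at $j_1$ also supports $U^*$ there, so it is $\ell_{j_1}$. Thus $\ell_{j_1}(k)\le U(k)<\ell_k(k)$. By continuity, there is a largest $a\in[j_1,k)$ with $\ell_a(k)=U(k)$. For $u\in(a,k)$ we have $\ell_u(k)>U(k)$, and therefore
\begin{equation}\label{eq:kappa}
\kappa(u)>k\qquad\text{for all }u\in(a,k).
\end{equation}

\medskip\noindent\emph{Step 1: $U_\II(k)\ge U(k)$.}
If $a=j_1$, then $\rho_a$ is an $\II$-stopping time and yields $\ell_a(k)=U(k)$. If $a>j_1$, then $\kappa(a)=k$. The time $\rho_{N(a)}$ is the first time at which $Z_t>a$, so it is an $\II$-stopping time. By \eqref{eq:next}, it yields $\Ex\,\ell_{N(a)}(k)=\ell_a(k)=U(k)$.

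\medskip\noindent\emph{Step 2: $U_\II(k)\le U(k)$.}
Let $\tau$ be an $\II$-stopping time, and fix $i\in(a,k)$. Put $N_0=i$, and $N_{n+1}=N(N_n)$ as long as $N_n<k$. Let $\nu$ be the first $n$ with $N_n\ge k$. It is a.s.\ finite, because $[i,k]$ is a compact subset of the gap. Write $\theta_n=\rho_{N_n}$. Apply \eqref{eq:clip} with $\eta=0$, first with $j=i\le k$ and then, conditionally on $\xi$, with $j=N_\nu\ge k$. This gives
\begin{equation}\label{eq:twoclips}
J(\tau,k)\le J(\tau\vee\theta_0,k)\le J\big((\tau\vee\theta_0)\wedge\theta_\nu,k\big).
\end{equation}
Next, for every realization,
\begin{equation}\label{eq:telescope}
\delta^{(\tau\vee\theta_0)\wedge\theta_\nu}-\delta^{\theta_0}
=\sum_{n\ge0}\one_{\{n<\nu\}}\Big(\delta^{(\tau\vee\theta_n)\wedge\theta_{n+1}}-\delta^{\theta_n}\Big).
\end{equation}
The terms are nonpositive and their sum is at least $-1$. So we may multiply by $\omega-k$ and take expectations term by term. We claim that each of these expectations is at most $0$.

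For rational $t>0$, choose a measurable set of paths $A_t$ such that $\{\tau<t\}=\{Z|_{[0,t]}\in A_t\}$ a.s. (In discrete time, use integers $t$ and the events $\{\tau\le t\}$.) Then a.s.\ $\tau=\inf\{t:Z|_{[0,t]}\in A_t\}$. On $\{n<\nu\}$, define
\[
Z^n_t=\max\{j\in\cB\cap[0,N_n]:\rho_j\le t\},\qquad
\vartheta_n=\theta_n\vee\inf\{t:Z^n|_{[0,t]}\in A_t\}.
\]
Thus $\vartheta_n$ is the time, from $\theta_n$ on, at which the receiver would adopt if no further milestone were ever announced. The paths $Z$ and $Z^n$ agree before $\theta_{n+1}$. Hence
\[
(\tau\vee\theta_n)\wedge\theta_{n+1}=\vartheta_n\wedge\theta_{n+1}.
\]
Condition on $n<\nu$, on $N_n=u$, and on $\cB\cap[0,u]$. These depend only on $\xi$, so the law of $(\omega,\FF)$ is unchanged. The time $\vartheta_n$ is now $\cK_u$-measurable. Milestones in disjoint sets are independent, so $N_{n+1}$ is distributed as $N(u)$, and it is independent of $(\omega,\cF_\infty)$. By \eqref{eq:kappa}, Lemma~\ref{lem:spell} applies with $u$ in place of $i$. This proves the claim.

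By \eqref{eq:twoclips} and \eqref{eq:telescope}, $J(\tau,k)\le J(\rho_i,k)=\ell_i(k)$. Letting $i\downarrow a$ gives $J(\tau,k)\le U(k)$.

\medskip\noindent\emph{(ii) implies (iii).} Implement a solution of \eqref{eq:static} and use Lemma~\ref{lem:upper}.

\medskip\noindent\emph{(iii) implies (i).} Timing neutrality is trivial at $j\le 0$ and at any $j$ with $Q(j)=0$. Fix $j>0$ with $Q(j)>0$, and write $b=b(j)$. On $[0,1]$ define
\[
\Phi(y)=(y\wedge j)^2+2(b-j)\one_{\{y\ge b\}},\qquad p(y)=(y\wedge j)^2+2(y-j)^+,
\]
and take $F=\Phi/\Phi(1)$. The function $p$ is convex, has $p''=2$ on $(0,j)$, and satisfies $p(y)-\Phi(y)\ge2(y-b)^+$. Also $\int\Phi\,dG^j=\int p\,dG$. Therefore, for every $H\preceq_B G$,
\begin{align*}
\Phi(1)\Big(\overline V(F)-\int F\,dH\Big)&\ge\int p\,d(G-H)+\int(p-\Phi)\,dH\\
&\ge2\int_0^j(U^*-U_H)\,dk+2U_H(b).
\end{align*}
By (iii), there are policies $\II^n$ for which the left-hand side tends to $0$. Their value functions $U_n$ are $1$-Lipschitz. So $U_n(b)\to0$, and $U_n(i)\to U^*(i)$ for every $i\in[0,j]$.

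Let $\tau^n_i$ be the earliest optimal time of type $i\in[0,j]$ under $\II^n$, and put $\eta_n=U^*(i)-U_n(i)$. For $h>0$, identity \eqref{eq:exchange} gives
\[
h\,\Ex\big(\delta^{\tau_i^n}-\delta^{\rho_{i-h}}\big)^+\le\eta_n,\qquad
h\,\Ex\big(\delta^{\rho_{i+h}}-\delta^{\tau_i^n}\big)^+\le\eta_n .
\]
Hence $\Ex|\delta^{\tau_i^n}-\delta^{\rho_i}|\le2\eta_n/h+Q(i-h)-Q(i+h)$. Since $Q$ is continuous, $\delta^{\tau_i^n}\to\delta^{\rho_i}$ in $L^1$.

Take $i_1,\dots,i_m\in[0,j]$ and a continuous function $\phi:[0,1]^m\to[0,1]$. The variable $\phi_n=\phi(\delta^{\tau^n_{i_1}},\dots,\delta^{\tau^n_{i_m}})$ is publicly known at time $\tau^n_j$. So, for each $u\in[0,1]$, type $b$ can adopt at $\tau_j^n$ if $\phi_n>u$, and never adopt otherwise. Averaging over $u$ gives $\Ex[\phi_n\delta^{\tau^n_j}(\omega-b)]\le U_n(b)$. In the limit,
\[
\Ex\big[\phi(\delta^{\rho_{i_1}},\dots,\delta^{\rho_{i_m}})\,\delta^{\rho_j}(\omega-b)\big]\le0 .
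\]
The same inequality holds for $1-\phi$, and the two left-hand sides add up to $\ell_j(b)=0$. So both vanish. By the monotone class theorem, $\Ex[\delta^{\rho_j}(\omega-b)\mid\cK_j]=0$. That is, $\Ex[\omega\mid\cK_j]=b$ on $\{\rho_j<\infty\}$.
\end{proof}

\section{Application to Conditionally i.i.d.\ Signals}

We now ask when a learning sender should be transparent. The first result holds for every steady martingale. For conditionally i.i.d.\ signals, $c$ is given by \eqref{eq:psi}, so the signal and the discount factor matter only through the number $\gamma$.

\begin{theorem}\label{th:transp}
Let $X$ be steady.
\begin{itemize}
\item[(a)] Full transparency is optimal if and only if $F$ is convex on $[c(\pi),1)$.
\item[(b)] Suppose $F$ has a continuous density $f$ that is strictly increasing on $[0,m]$ and strictly decreasing on $[m,1]$, where $m<1$. Let
\[
g(x)=F(x)-F(c(x))-f(x)\big(x-c(x)\big).
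\]
If $g(\pi)\ge0$, it is optimal to disclose nothing. Otherwise $g$ has a zero in $(\pi,1)$, and transparency up to any such zero is optimal.
\end{itemize}
\end{theorem}

For example, take conditionally i.i.d.\ signals, $F(y)=3y^2-2y^3$, and $\pi<1/2$. The equation $g(x)=0$ becomes $2x+c(x)=3/2$. Its solution falls from $3/4$ to $1/2$ as $\gamma$ rises from $1$ to $\infty$. A sender who learns quickly, relative to her impatience, discloses until her belief is near $3/4$, the level she would target if she knew the state. A sender who learns slowly stops near the most common threshold.

Our last result concerns discrete time, the setting of \citet{ABSS}. The sender observes one informative signal in each period $t\ge1$, and the signals are i.i.d.\ conditional on the state. Define $\gamma$ by \eqref{eq:gamma}, with $S_1$ the log-likelihood ratio of one signal. Let $G_\gamma$ be the distribution given by \eqref{eq:G} and \eqref{eq:psi}, which is the index distribution of the Brownian signal with the same $\gamma$. Let $\overline V_\gamma(F)$ be the value of \eqref{eq:static} with prior $G_\gamma$.

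\begin{theorem}\label{th:discrete}
Suppose that $S_1\le\epsilon$ a.s. Then no mechanism gives the sender more than $\overline V_\gamma(F)$. If $F$ has a density $f$ with total variation $\mathrm{TV}(f)<\infty$ on $[0,1]$, then a policy that announces only the crossing of belief milestones gives her at least
\[
\overline V_\gamma(F)-7\gamma\epsilon\,\mathrm{TV}(f).
\]
\end{theorem}

Only the strength of good news has to be bounded. For symmetric binary signals, $S_1=\pm\epsilon$, and the belief is a random walk on a grid. If $\delta=e^{-r\epsilon^2}$, then $\gamma(\gamma-1)\to2r$ as $\epsilon\to0$, so the error is $O(\epsilon)$.

\subsection{Proof of Theorem~\ref{th:transp}}

By Theorem~\ref{th:main}, it suffices to solve \eqref{eq:static}. We use the price-function argument of \citet{DM19}; part (b) corresponds to the censorship theorem of \citet{KMZ22}. Every $H\preceq_B G$ is concentrated on $[c(\pi),1)$.

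\begin{proof}[Proof of (a)]
If $F$ is convex on $[c(\pi),1)$, then $\int F\,dH\le\int F\,dG$ for every $H\preceq_B G$.

Otherwise there are $y_1<y_2$ in this interval and $\alpha\in(0,1)$ such that $y=\alpha y_1+(1-\alpha)y_2$ satisfies $F(y)>\alpha F(y_1)+(1-\alpha)F(y_2)$. By right-continuity, there is a small $h>0$ with $F(y)>\alpha F(y_1+h)+(1-\alpha)F(y_2+h)$. Let $G_n$ be $G$ conditioned on $[y_n,y_n+h]$, for $n=1,2$. The mixture $\alpha G_1+(1-\alpha)G_2$ has mean at least $y$, and a small positive multiple of it is a submeasure of $G$. Collapsing this submeasure to its mean gives some $H\preceq_B G$ with $\int F\,dH>\int F\,dG$.
\end{proof}

\begin{proof}[Proof of (b)]
We have $g(x)=\int_{c(x)}^x(f(u)-f(x))\,du$. This is negative when $x\le m$. It is positive when $c(x)\ge m$, which holds for $x$ near $1$. So $g$ has a zero in $(\pi,1)$ if $g(\pi)<0$. Let $x$ be such a zero in that case, and let $x=\pi$ if $g(\pi)\ge0$. In both cases $x>m$.

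Put $j=c(x)$, and let $T$ be the tangent to $F$ at $x$. By concavity, $T\ge F$ on $[m,1]$. Also $T(j)-F(j)=g(x)\ge0$. If $j<m$, then $T-F$ is concave on $[j,m]$ and nonnegative at both ends. Hence $T\ge F$ on $[j,1]$.

If $x=\pi$, every $H\preceq_B G$ satisfies $\int F\,dH\le T(\pi)=F(\pi)$, which is the payoff from disclosing nothing. If $x>\pi$, then $j<m$ and $T(j)=F(j)$, so $T'\ge f(j)$. The function $p$ that equals $F$ on $[0,j]$ and $T$ on $[j,1]$ is therefore convex, and $p\ge F$. Thus
\[
\int F\,dH\le\int p\,dH\le\int p\,dG=\int F\,dG^j .
\]
By Section~\ref{sec:transparent}, transparency up to $x$ implements $G^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:discrete}}

\begin{proof}
In this proof, $Q$, $\ell_j$ and $b$ refer to $G_\gamma$. We write $U_\gamma=U_{G_\gamma}$, while $U^*$ is the full-transparency value of the discrete-time process. Put $\eta=\gamma\epsilon$.

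As in Section~\ref{sec:examples}, $\delta^t\psi(X_t)$ is a martingale. So inequality \eqref{eq:super} in the appendix gives $U^*\le U_\gamma$ on $[c(\pi),1)$. In particular, the nonnegative nondecreasing function $U^*(k)-(\pi-k)$ vanishes at $c(\pi)$, and hence to the left of it. Thus $U^*\le U_\gamma$ everywhere, and the upper bound follows from Lemma~\ref{lem:upper}.

For the lower bound, redefine
\[
\rho_j=\min\{t:X_t\ge b(j)\},\qquad \cK_j=\cF_{\rho_j},\qquad D_j=\delta^{\rho_j}\psi(X_{\rho_j})/\psi(\pi)
\]
for $j<1$, with $D_j=0$ when $\rho_j=\infty$. Put $\rho_1=\infty$. The times $\rho_j$ are nondecreasing and left-continuous in $j$. Since $\psi(X_t)$ is bounded up to $\rho_j$, optional stopping gives $\Ex D_i=1$ and $\Ex[D_j\mid\cK_i]=D_i$ for $i\le j<1$.

If the log-odds of $x$ exceed those of $\pi$ by $s\ge0$, then
\[
\frac{\psi(\pi)}{\psi(x)}(x-k)=\pi(1-k)e^{-(\gamma-1)s}-(1-\pi)ke^{-\gamma s}.
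\]
For $k\in[0,1]$ this is $\gamma$-Lipschitz in $s$, and at $x=b(j)$ it equals $\ell_j(k)$. The log-odds of $X_{\rho_j}$ exceed those of $b(j)$ by at most $\epsilon$. So in place of \eqref{eq:product} we have
\begin{equation}\label{eq:approx}
\big|\Ex[\delta^{\rho_j}(\omega-k)\mid\cK_i]-D_i\,\ell_j(k)\big|\le\eta D_i
\qquad\text{for }i\le j\le1,\ i<1,\ k\in[0,1].
\end{equation}
In particular, $|J(\rho_j,k)-\ell_j(k)|\le\eta$ and $J(\rho_j,j)\ge U^*(j)-\eta$. Also $\Ex[\omega\mid\cK_j]\ge b(j)$ on $\{\rho_j<\infty\}$.

Take $H\preceq_B G_\gamma$ that attains $\overline V_\gamma(F)$ and has the form given by Lemma~\ref{lem:extreme}. Let $\II$ be the policy that uses the milestone set of $H$ with the times $\rho_j$ just defined. We follow the proof that (i) implies (ii), with $U=U_H$.

The stopping times used there for $k\in C$ and in Step~1 show that $U_\II\ge U-\eta$. For $k\in C$ we have $U_\II(k)\le U^*(k)\le U_\gamma(k)=U(k)$. For $k$ in a gap, Step~2 changes as follows.
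\begin{itemize}
\item By \eqref{eq:clip}, each of the two inequalities in \eqref{eq:twoclips} holds up to an error $\eta$.
\item Inequality \eqref{eq:spell} still holds, because its proof needs only $\Ex[\omega\mid\cK_j]\ge b(j)$. By \eqref{eq:approx} and \eqref{eq:next}, its right-hand side is at most $2\eta$.
\item Each gap contains at most one milestone, so $\nu\le2$. The terms in \eqref{eq:telescope} therefore contribute at most $4\eta$.
\item Finally, $J(\rho_i,k)\le\ell_i(k)+\eta$.
\end{itemize}
Altogether, $|U_\II-U|\le7\eta$ on $[0,1]$. The two functions agree at $0$ and at $1$. By Lemma~\ref{lem:exchange}(b) and integration by parts, the sender's payoff from $\II$ exceeds $\int F\,dH$ by
\[
-\int_0^1(U_\II'-U')f\,dk=\int_0^1(U_\II-U)\,df\ge-7\eta\,\mathrm{TV}(f).\qedhere
\]
\end{proof}

\appendix
\section{Omitted Proofs from Section~\ref{sec:model}}\label{ap:model}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
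(a) We have $(\delta^\tau-\delta^\rho)^+=\delta^\tau-\delta^{\tau\vee\rho}=\delta^{\tau\wedge\rho}-\delta^\rho$, which gives \eqref{eq:exchange}. The first line of \eqref{eq:clip} follows because $J(\tau\wedge\rho,j)\le J(\rho,j)+\eta$. The second follows in the same way after exchanging the roles of $(\tau,k)$ and $(\rho,j)$.

(b) Call $U_\II(k)-J(\sigma,k)$ the regret of an $\II$-stopping time $\sigma$. By \eqref{eq:exchange} with $j=k$, the regret of the minimum of two times is at most the sum of their regrets. Take $\sigma_n$ with regret at most $2^{-n}$. By dominated convergence, $\inf_{m\ge n}\sigma_m$ has regret at most $2^{1-n}$, and $\liminf_n\sigma_n$ is optimal.

If $\rho$ is optimal for $j$ and $\tau$ is optimal for $k>j$, then \eqref{eq:exchange} forces $\Ex(\delta^\tau-\delta^\rho)^+=0$. That is, $\rho\le\tau$ a.s. Optimal times of the types $k-1/n$ therefore increase to a time $\tau_k$ that is optimal for $k$ and precedes every other optimal time of $k$.

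If $\sigma$ is optimal for a type, then $-\Ex\delta^\sigma$ is a subgradient of $U_\II$ at that type. Passing to the limit gives $\Ex\delta^{\tau_k}=-U_\II'(k-)$. If $U_\II$ is differentiable at $k$, every optimal $\sigma$ satisfies $\sigma\ge\tau_k$ and $\Ex\delta^\sigma=\Ex\delta^{\tau_k}$. Hence $\sigma=\tau_k$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For a policy $\II$, the function $U_\II$ is convex and lies between $(\pi-k)^+$ and $U^*(k)$. So $U_\II=U_H$ for some $H\preceq_B G$. By Lemma~\ref{lem:exchange}(b), the sender gets $\int H([k,1])\,dF(k)=\int F\,dH$.

For a mechanism, let $U(k)=\max\{\sup_{k'}J(\tau_{k'},k),\pi-k,0\}$. For the same reason, $U=U_H$ for some $H\preceq_B G$. The affine function $J(\tau_k,\cdot)$ supports $U$ at $k$, so $\Ex\delta^{\tau_k}\le H([k,1])$. Integrating with respect to $F$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
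If $Q(j)=0$, both sides of \eqref{eq:product} vanish. Assume $Q(j)>0$, and fix $A\in\cK_i$. For $u\in[i,j]$, put
\[
Q_A(u)=\Ex[\delta^{\rho_u}\one_A],\qquad U_A(u)=\Ex[\delta^{\rho_u}(\omega-u)\one_A].
\]
For $u,v\in[i,j]$, the time that equals $\rho_v$ on $A$ and $\rho_u$ elsewhere is a stopping time. Optimality of $\rho_u$ therefore gives $U_A(u)\ge U_A(v)-(u-v)Q_A(v)$. So $U_A$ is convex and Lipschitz, with $U_A'=-Q_A$ almost everywhere.

Since $A\in\cK_u$, timing neutrality gives
\[
U_A(u)=(b(u)-u)Q_A(u)=\frac{U^*(u)}{Q(u)}\,Q_A(u).
\]
The function $U^*$ is positive on $[i,j]$ and has derivative $-Q$. Hence the Lipschitz function $U_A/U^*$ has derivative zero almost everywhere. It follows that $Q_A/Q=U_A/U^*$ is constant on $[i,j]$. Therefore
\[
\Ex[\delta^{\rho_j}(\omega-k)\one_A]=(b(j)-k)Q_A(j)=\ell_j(k)\frac{Q_A(i)}{Q(i)}=\Ex[D_i\,\ell_j(k)\one_A].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steady}]
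The derivative $\psi'$ is positive, continuous and strictly increasing on $(0,1)$. The point $c(x)$ is the zero of the tangent to $\psi$ at $x$. Thus
\[
\psi(y)\ge\psi'(x)\big(y-c(x)\big)\qquad\text{for all }y\in[0,1),
\]
with strict inequality for $y\ne x$. For $y<x$ this gives $y-c(x)<\psi(y)/\psi'(y)=y-c(y)$, so $c$ is strictly increasing. If $c(1-)<1$, then $\psi'(x)/\psi(x)=1/(x-c(x))$ would be bounded near $1$, contradicting $\psi(1-)=\infty$. This proves the claim about $c$.

The nonnegative local martingale $\delta^t\psi(X_t)$ is a supermartingale. Hence, for every $\FF$-stopping time $\tau$,
\begin{equation}\label{eq:super}
J(\tau,c(x))=\Ex\big[\delta^\tau(X_\tau-c(x))\one_{\{\tau<\infty\}}\big]
\le\frac{\psi(\pi)}{\psi'(x)}=\frac{\psi(\pi)}{\psi(x)}\big(x-c(x)\big).
\end{equation}
For $x\in[\pi,1)$, let $T_x$ be the first time at which $X_t\ge x$. There are no upward jumps, so $X_{T_x}=x$ when $T_x<\infty$. The process $\delta^t\psi(X_t)$ is bounded up to $T_x$, and it tends to $0$ when $T_x=\infty$. Optional stopping gives $\Ex\delta^{T_x}=\psi(\pi)/\psi(x)$. Thus $T_x$ attains the bound \eqref{eq:super}, and $-\psi(\pi)/\psi(x)$ is a subgradient of $U^*$ at $c(x)$.

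As $x$ ranges over $[\pi,1)$, these subgradients increase continuously and strictly from $-1$ to $0$. All slopes of $U^*$ lie in $[-1,0]$. So $U^*$ is differentiable, $G$ has support $[c(\pi),1]$, and \eqref{eq:G} holds. By uniqueness of optimal times, $\rho_{c(x)}=T_x$, and $\rho_j=0$ for $j\le c(\pi)$. In each case $X_{\rho_j}$ is constant on $\{\rho_j<\infty\}$. Since $\cK_j\subseteq\cF_{\rho_j}$, the process is timing neutral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hazard}]
At a point $j\in C$, every supporting line of $U$ also supports $U^*$. So $U$ is differentiable at $j$, with tangent $\ell_j$.

Let $j\in(j_1,j_2)$. The concave function $\ell_j-U$ is positive at $j$. At $j_2$ we have $\ell_j(j_2)\le U^*(j_2)=U(j_2)$. Equality would imply $\ell_j=\ell_{j_2}\le U$, which is false. So $\ell_j-U$ has a unique zero $\kappa(j)$ to the right of $j$, it changes sign there, and $\kappa(j)<j_2$. Strict inequalities between $\ell_j(k)$ and $U(k)$ persist under small changes of $j$, so $\kappa$ is continuous. If $j<j'<\kappa(j)$, then $\ell_{j'}\ge\ell_j$ to the right of $j'$, so $\kappa(j')\ge\kappa(j)$. If $j'\ge\kappa(j)$, then $\kappa(j')>j'\ge\kappa(j)$. Thus $\kappa$ is nondecreasing, and $q$ is nonincreasing and right-continuous.

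Concavity of $\ell_j-U$ bounds its left slope at $\kappa(j)$:
\begin{equation}\label{eq:slope}
Q(j)-H([\kappa(j),1])\ge\frac{U^*(j)-U(j)}{\kappa(j)-j}\ge U^*(j)-U(j)>0 .
\end{equation}
Since $q(j)\le q(j-)\le H([\kappa(j),1])$, the denominator in \eqref{eq:hazard} is bounded away from zero on compact subsets of the gap. Also $\Lambda(\{j\})=(q(j-)-q(j))/(Q(j)-q(j))<1$.

It remains to prove \eqref{eq:next}. Let $M_u(k)=\int_{(\kappa(u),1]}(y-k)\,dH(y)$. This affine function of $k$ has slope $-q(u)$, and it agrees with $U$ and with $\ell_u$ at $\kappa(u)$. Hence
\[
\ell_u(k)-M_u(k)=\big(Q(u)-q(u)\big)\big(\kappa(u)-k\big),
\]
and we must show that $\Ex\,\ell_{N(i)}(k)=M_i(k)$. Fix $k$ and drop it from the notation. Because $\kappa$ is continuous and nondecreasing, a change of variables gives
\[
dM_u=(\kappa(u)-k)\,dq(u)=-(\ell_u-M_u)\,\Lambda(du).
\]
By the construction of $\cB$, the function $R(u)=\Pro(N(i)>u)$ satisfies $R(i)=1$ and $dR(u)=-R(u-)\Lambda(du)$ on $(i,j_2)$. The product rule yields
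\[
d(R(u)M_u)=R(u-)\,dM_u+M_u\,dR(u)=\ell_u\,dR(u).
\]
Integrating over $(i,u]$ gives
\[
M_i=R(u)M_u+\Ex\big[\ell_{N(i)}\one_{\{N(i)\le u\}}\big].
\]
Let $u\uparrow j_2$. Then $R(u)\to\Pro(N(i)=j_2)$ and $\kappa(u)\uparrow j_2$. So $M_u$ converges to the left tangent of $U$ at $j_2$, which is $\ell_{j_2}$. This proves \eqref{eq:next}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extreme}]
By Bauer's maximum principle, the upper semicontinuous linear objective in \eqref{eq:static} is maximized at an extreme point $H$ of the feasible set.

Suppose a gap contains three points of the support of $H$. Choose disjoint compact intervals around them inside the gap, and let $H_1,H_2,H_3$ be the conditional distributions of $H$ on these intervals, from left to right. For a suitable $\alpha\in(0,1)$, the signed measure $\lambda=\alpha H_1-H_2+(1-\alpha)H_3$ has zero mass and zero first moment. The function $k\mapsto\int(y-k)^+\,d\lambda(y)$ is then bounded and vanishes outside a compact subset of the gap. On that subset, $U^*-U_H$ is bounded away from zero. So $H\pm h\lambda\preceq_B G$ for small $h>0$, contradicting extremality.

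Hence each gap $(j_1,j_2)$ contains at most two support points. If it contains none, $q$ is constant on it. Otherwise let $y$ be the smallest one. Since $U_H$ has slope $-Q(j_1)$ at $j_1$, we have $H([y,1])=Q(j_1)$. If $\kappa(j)\le y$ for some $j$ in the gap, then $H([\kappa(j),1])=Q(j_1)\ge Q(j)$, contradicting \eqref{eq:slope}. So $\kappa>y$ throughout the gap, and $q$ takes at most two values on it. Therefore $\Lambda$ is concentrated on at most one point of the gap.
\end{proof}

\end{document}
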